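\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\congest}{\mathrm{cong}}

\title{Accelerated Directed Multi-Commodity Flows\\by Doubling Penalties}
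\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Graur, and Sidford that composite $k$-commodity flow on an $m$-edge directed graph can be solved to accuracy $\eps$ in $m^{1+o(1)}k\eps^{-1}$ time. The theorem covers concurrent and maximum multi-commodity flow.

Our algorithm is a linearized augmented Lagrangian method with two added rules. An edge that has accumulated too much overload forgets it and doubles its penalty. Within a round, each commodity pays a toll that is exponential in the load of the commodities before it. One potential function analyzes the method, with no area convexity, extragradient steps, $\ell_{q,p}$-regression, or barrier functions. The algorithm is deterministic, only evaluates the convex costs, and makes $\Ot(k\eps^{-1})$ calls to a solver for ordinary minimum-cost flow.
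\end{abstract}

\tableofcontents

\section{Introduction}

In a multi-commodity flow (MCF) problem, $k$ commodities share a directed graph $G=(V,E)$ with $m$ edges and capacities $u\in\Z^E_{>0}$. Commodity $j$ has a nonzero demand vector $d_j\in\Z^V$ and is carried by a flow $F_j\in\R^E_{\ge0}$. This flow \emph{routes} $\beta_jd_j$ if its vector $\im(F_j)$ of net outflows equals $\beta_jd_j$. The \emph{congestion} of $F=(F_1,\dots,F_k)$ is $\congest(F):=\max_e\sum_jF_{ej}/u_e$. Two standard problems optimize over flows of congestion at most $1$ with $\beta\ge0$.
\begin{itemize}
\item \textbf{Concurrent MCF}: maximize the common value of $\beta_1=\dots=\beta_k$.
\item \textbf{Maximum weighted MCF}: maximize $\sum_j\omega_j\beta_j$ for given $\omega\in\Z^k_{\ge0}$. Unit weights give maximum MCF.
\end{itemize}

At high accuracy, two commodities are already as hard as linear programming \cite{DKZ22}, so we look for $(1-\eps)$-approximations. Multiplicative weights reduce concurrent MCF to $\Ot(k\eps^{-2})$ minimum-cost flows \cite{Rad97,GK96}. Sherman \cite{She17} obtained $\Ot(mk\eps^{-1})$ time on undirected graphs, and Chen, Graur, and Sidford \cite{CGS25} obtained $\Oh(mk\eps^{-1})$ time on directed graphs. Here $\Ot$ hides $\log^{O(1)}m$ factors and $\Oh$ hides $m^{o(1)}$ factors.

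The directed result has a long proof. Its outer loop is a composite extragradient method with an area-convex regularizer. Each step is an optimization over an $\ell_{q,p}$-ball, which a binary search turns into $\ell_{q,p}$-regression. That problem is solved by iterative refinement, and the residual problems need new self-concordant barriers. Its authors asked for a simpler route, and for one that needs only $\Ot(k\eps^{-1})$ single-commodity computations. This paper gives such a route.

\subsection{Our Results}

\paragraph{Composite MCF.} The main theorem of \cite{CGS25} concerns the following problem.

\begin{problem}[Composite MCF]\label{prob:mcf}
In addition to $G$, $u$ and $d_1,\dots,d_k$, we are given convex costs $c_{ej}:I_{ej}\to\R$ and $v_j:I_j\to\R$ on closed intervals $I_{ej},I_j\subseteq\R_{\ge0}$. A pair $(F,\beta)$ is \emph{feasible} if $\im(F_j)=\beta_jd_j$, $F_{ej}\in I_{ej}$ and $\beta_j\in I_j$ for all $e$ and $j$. The goal is to minimize
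\[
\cE(F,\beta):=\sum_{e,j}c_{ej}(F_{ej})+\sum_jv_j(\beta_j)+\congest(F)\,.
\]
\end{problem}

We call an instance \emph{regular} if its numbers are quasi-polynomially bounded and its costs can be evaluated (Definition~\ref{def:regular}). Section~\ref{sec:prelim} checks that this covers the instances of \cite{CGS25}.

\begin{theorem}[Composite MCF Algorithm]\label{thm:main}
There is a deterministic algorithm that, given a feasible regular instance and $\eps,\delta\ge1/\poly(m)$, runs in $\Oh(mk\eps^{-1})$ time and returns a feasible $(\hat F,\hat\beta)$ such that
\[
\cE(\hat F,\hat\beta)\le\cE(F^\star,\beta^\star)+\eps\cdot\congest(F^\star)+\delta
\quad\text{for every feasible }(F^\star,\beta^\star)\,.
\]
It consists of $\Ot(k\eps^{-1})$ linear minimum-cost flow computations, each with $\Ot(m)$ edges and $\Ot(1)$-bit integer data, and $\Ot(mk\eps^{-1})$ further operations.
\end{theorem}

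The first assertion is Theorem~1.3 of \cite{CGS25}. Concurrent and maximum weighted MCF have the same running time (Corollary~\ref{cor:classic}). Apart from textbook facts, the only result we import is an algorithm for linear minimum-cost flow. The $m^{o(1)}$ factor comes from that algorithm alone. With the solver in Wice's recent preprint \cite{Wic26}, the expected running time would be $\Ot(mk\eps^{-1})$.

\paragraph{Block packing.} The core of the proof is a statement that does not involve graphs.

\begin{informaltheorem}
Suppose each of $k$ players chooses a point in its own convex subset of $[0,1]^m$, at a convex cost, and the points must sum to at most $\one$. With polylogarithmically many times $\eps^{-1}$ separable convex minimizations per player, we can find points whose total cost exceeds the optimum by at most $\delta$ and whose sum is at most $(1+\eps)\one$.
\end{informaltheorem}

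The precise version is Theorem~\ref{thm:pack}. Adding one player, who represents unused capacity, gives the composite $\ell_{1,\infty}$-regression theorem of \cite{CGS25} with its $m^{o(1)}$ overhead replaced by three logarithms (Theorem~\ref{thm:reg}).

\subsection{Overview of Approach}

Consider concurrent MCF with unit capacities and a solution $X^\star$ of congestion $1$. The algorithm routes every commodity once per round and returns the average of $T$ rounds. We show that the \emph{total} overload of each edge, summed over all rounds, is polylogarithmic. The average then has congestion $1+\Ot(1/T)$.

\paragraph{Fixed penalties.} Edge $i$ has a penalty $w_i$ and a \emph{backlog} $z_i$, its overload so far. It charges $w_i$ times its predicted next backlog, and each commodity responds with an entropic proximal step. Suppose that all loads stay below $W$. The usual analysis then shows that $\sum_iw_i(\frac12(z_i)_+^2+\Delta_i)$ does not increase, where $\Delta_i$ is the Bregman divergence between $X^\star$ and the current flow on edge $i$. This controls the backlogs in $\ell_2$, whereas we need $\ell_\infty$.

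\paragraph{Doubling.} We always have $\Delta_i=O(W^2)$. So once $z_i$ exceeds a constant times $W$, the term $\frac12z_i^2$ can pay for a second copy of $\Delta_i$. At that moment we reset $z_i$ to zero and double $w_i$, and the potential does not rise. The potential also bounds the penalties, so each edge is reset only logarithmically often. Each reset forgets $O(W)$ overload. This rule replaces area convexity.

\paragraph{Tolls.} It remains to keep $W$ logarithmic, although $k$ independent steps could put load $k$ on one edge. We update the commodities in sequence and add a toll, initially negligible, that grows by a factor $3/2$ per unit of load. On each edge the algorithm pays at least about twice the final toll, while $X^\star$ would pay it at most once. The tolls therefore enter the analysis with a favorable sign, and the surplus bounds the load. Our steps are compared only with $X^\star$, never with other iterates, so we do not have to optimize exactly over a set of low-congestion flows. This rule replaces $\ell_{q,p}$-regression.

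\subsection{Related Work}

\paragraph{Multi-commodity flows.} The closest work is \cite{CGS25}, which builds on \cite{She17,JT23,CY24}. We take from it the problem formulations, the oracle model, the shifted entropy (which refines a regularizer of \cite{She17}), and the insight that the iterates should have low congestion. We also follow it in guessing the optimal congestion and in searching over $\beta_j$. Like us, it uses sequential passes over the commodities, a device from \cite{Rad97,GK96}. Kolmogorov \cite{Kol26} gives a short black-box reduction for maximum MCF, with $\eps^{-2}$ dependence.

\paragraph{Packing linear programs.} Diakonikolas and Kornowski \cite{DK26} obtain a deterministic $\eps^{-1}$ rate for explicit packing and covering programs within the framework of \cite{JT23}. They describe concurrent work \cite{CCGS26} that builds on positive $\ell_p$-regression and also improves the oracle complexity of composite $\ell_{1,\infty}$-regression. We know that work only through their description and could not compare proofs with it. We therefore claim no priority for the improved oracle bound.

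\paragraph{Sources of the techniques.} The augmented Lagrangian is due to Hestenes \cite{Hes69} and Powell \cite{Pow69}, and to Rockafellar \cite{Roc73} for inequalities. Powell already raised the penalties of individual constraints. Our fixed-penalty calculation is the standard one for Bregman primal-dual methods \cite{CT93,CP16}. Raising the weights of congested edges is reminiscent of width reduction \cite{CKMST11}, and exponential tolls come from online routing \cite{AAFPW97}. Our single-commodity solver combines piecewise-linear approximation \cite{Min86,HS90} with the gap-reduction principle of iterative refinement \cite{AKPS19}. What we have not seen before is the reset that pays for a doubled penalty, and its combination with tolls to give an $\eps^{-1}$ rate.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes conventions and states two subroutines. Section~\ref{sec:pack} proves the block packing theorem, and Section~\ref{sec:app} derives the other results from it. Appendix~\ref{app:single} proves the subroutines.

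\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.} We write $a_+=\max(a,0)$. An \emph{$\eta$-minimizer} is a point whose value is within $\eta$ of the infimum. A matrix $X\in\R_{\ge0}^{m\times k}$ has columns $X_j$ and \emph{load} $s(X):=\sum_jX_j$, and $\|X\|_{1,\infty}:=\max_is_i(X)$. We assume $\eps,\delta\le1$ and that $G$ has no isolated vertices. Real arithmetic, including $\exp$ and $\ln$, has unit cost.

\begin{definition}[Blocks and Oracles]
A \emph{block} is a nonempty compact convex set $\cX_j\subseteq\R^m_{\ge0}$ together with a convex cost $\psi_j:\cX_j\to\R$. Its \emph{oracle} receives $\eta,\rho>0$ and convex functions $g_1,\dots,g_m$ on $[0,\rho]$. It returns an $\eta$-minimizer of $\psi_j(x)+\sum_ig_i(x_i)$ over $\cX_j\cap[0,\rho]^m$, or reports that this set is empty. Given $k$ blocks, we write $\cX=\prod_j\cX_j$ and $\psi(X)=\sum_j\psi_j(X_j)$.
\end{definition}

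Each $g_i$ that we use is an affine function plus a multiple of $(x+\xi)\ln(x+\xi)$ for some $\xi>0$.

\paragraph{Regular and decomposable costs.}

\begin{definition}[Regular Instances]\label{def:regular}
An instance of Problem~\ref{prob:mcf} is \emph{regular} if the following hold for some $B=\log^{O(1)}m$. The numbers $k$, $u_e$, $\|d_j\|_1$ and the absolute values of the costs are at most $2^B$. The endpoints of the intervals are multiples of $2^{-B}$ and at most $2^B$. Each cost can be evaluated to within $2^{-b}$ in $(b+B)^{O(1)}$ time.
\end{definition}

In \cite{CGS25} all parameters are polynomially bounded, all $I_j$ equal one given interval, and the proof confines the flows to a box of polynomial size. Our intervals $I_{ej}$ make that box explicit. The costs there are \emph{$m$-decomposable}. This means they are sums of $O(1)$ functions $x\mapsto\min_{a\in[\theta_1,\theta_2]}c_1(a)+c_2(x-a)$, where $c_1,c_2$ are convex, grow quasi-polynomially, and come with self-concordant barriers. Such costs are quasi-polynomially bounded on the box, and Lemma~\ref{lem:search} evaluates them from values of $c_1$ and $c_2$.\footnote{The algorithm of \cite{CGS25} also evaluates the costs, for example to compare candidate solutions. Values can also be read off a $\nu$-self-concordant barrier $\phi$ for the epigraph of $c$. At interior points $1\le(t-c(x))\,|\partial_t\phi(x,t)|\le\nu$, so the iteration $t\gets t-1/(2|\partial_t\phi(x,t)|)$ converges geometrically to $c(x)$.} Hence these instances are regular. We do not need the further assumption of \cite{CGS25} that the $v_j$ are Lipschitz.

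\paragraph{Subroutines.} We use one external result.

\begin{theorem}[\cite{BCK23}, derandomizing \cite{CKL22}]\label{thm:mincost}
On an $m$-edge directed graph whose demands, capacities and costs are integers of absolute value at most $2^B$, an integral minimum-cost flow can be computed deterministically in $m^{1+o(1)}B^{O(1)}$ time.
\end{theorem}

The next two lemmas are proved in Appendix~\ref{app:single}. The first is standard; see \cite{CLMPS16} for a Lipschitz version.

\begin{lemma}[One-Dimensional Search]\label{lem:search}
Let $\Gamma$ be convex on a compact interval, with $|\Gamma|\le H$, and let $0<\eta\le H$. A $5\eta$-minimizer can be found from $O(\log(2H/\eta))$ evaluations of $\Gamma$, each with error at most $\eta$.
\end{lemma}

\begin{lemma}[Single-Commodity Solver]\label{lem:single}
Let $d\in\Z^V$, and let $g_e:I_e\to\R$ and $v:I\to\R$ be convex functions on closed intervals in $[0,2^B]$ whose endpoints are multiples of $2^{-B}$. Suppose $m,\|d\|_1,|g_e|,|v|\le2^B$ and $2^{-B}\le\eta\le1$. We can find an $\eta$-minimizer of $v(\beta)+\sum_eg_e(f_e)$ subject to $\im(f)=\beta d$, $f_e\in I_e$ and $\beta\in I$, or report infeasibility. This takes $O(B^2)$ linear minimum-cost flows with $O(mB)$ edges and $O(B)$-bit data, and $mB^{O(1)}$ operations and cost evaluations to accuracy $2^{-O(B)}$.
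\end{lemma}

\section{Block Packing}\label{sec:pack}

This section proves the following theorem.

\begin{theorem}\label{thm:pack}
Consider $k$ blocks with $\cX_j\subseteq[0,1]^m$. Suppose that any two values of $\psi$ differ by at most $R\ge1$, and let $L=\log(2mkR/(\eps\delta))$. If $X^\star\in\cX$ satisfies $s(X^\star)\le\one$, then Algorithm~\ref{alg:pack} returns $\bar X\in\cX$ with
\[
\psi(\bar X)\le\psi(X^\star)+\delta\qquad\text{and}\qquad s(\bar X)\le(1+\eps)\one\,.
\]
It runs for $O(L^2\eps^{-1})$ rounds, each with one call to every oracle and $O(mk)$ further operations. In every call, $1/\eta$ and the functions $|g_i|$ are at most $2^{O(L)}$.
\end{theorem}

\subsection{The Algorithm}

Let $W$ be the least positive integer with $(3/2)^W\ge1000\,mkRW^3/(\eps\delta)$, so that $W=O(L)$. Set
\[
T=\lceil10W^2/\eps\rceil,\qquad\gamma=\frac{\delta}{4m},\qquad M=2TR,\qquad\eta=\frac{\delta^2}{128\,Wk^3M}\,.
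\]
Since $T\le11W^2/\eps$, this choice of $W$ gives
\begin{equation}\label{eq:W}
\gamma(3/2)^W\ge7WM\qquad\text{and}\qquad W\ge2\ln(k+1)\,.
\end{equation}
With $\xi=1/k$, let $D$ be the Bregman divergence of $3W(x+\xi)\ln(x+\xi)$ on $[0,1]$:
\[
D(a,b):=3W\Big[(a+\xi)\ln\frac{a+\xi}{b+\xi}-a+b\Big]\ge0\,.
\]

\begin{algorithm}[H]
\caption{Block Packing}\label{alg:pack}
$X\gets0$, $z\gets0$, $w\gets\gamma\one$ \tcp*{the initial $X$ need not lie in $\cX$}
\For{$t=1,\dots,T$}{
  $p_i\gets w_i\,(z_i+s_i(X)-1)_+$ and $q_i\gets\gamma$ for all $i\in[m]$ \tcp*{prices and tolls}
  \For{$j=1,\dots,k$}{
    $X'_j\gets$ an $\eta$-minimizer over $\cX_j$ of $\psi_j(x)+\sum_i\big[(p_i+q_i)x_i+w_iD(x_i,X_{ij})\big]$\label{line:prox}\;
    $q_i\gets q_i\cdot(3/2)^{X'_{ij}}$ for all $i\in[m]$\;
  }
  $X\gets X'$, $X^{(t)}\gets X'$, $z\gets z+s(X')-\one$\;
  \lFor{every $i$ with $z_i>4W$}{$z_i\gets0$ and $w_i\gets2w_i$}\label{line:reset}
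}
\Return $\bar X=\frac1T\sum_tX^{(t)}$\;
\end{algorithm}

We call Line~\ref{line:reset} a \emph{reset}. Our analysis tracks the potential
\[
\Phi:=\sum_iw_i\Big(1+\tfrac12(z_i)_+^2+\Delta_i\Big),\qquad\text{where }\Delta_i:=\sum_jD(X^\star_{ij},X_{ij})\,.
\]
Note that $\sum_iw_i\le\Phi$. We need three properties of $D$.

\begin{lemma}\label{lem:div}
Let $a,b\in[0,1]^k$ with $\|a\|_1,\|b\|_1\le W$.
\begin{enumerate}
\item[(a)] $D(x,y)\le2Wk(x-y)^2$ for all $x,y\in[0,1]$.
\item[(b)] $\sum_jD(a_j,b_j)\ge\frac12(\|a\|_1-\|b\|_1)^2$.
\item[(c)] If $\|a\|_1\le1$, then $\sum_jD(a_j,b_j)\le6W^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Taylor's theorem, $D(x,y)=\frac{3W(x-y)^2}{2(c+\xi)}$ for some $c$ between $x$ and $y$. This gives (a). Since $\sum_j(a_j+b_j+\xi)\le3W$, it also gives (b) by Cauchy--Schwarz:
\[
\sum_jD(a_j,b_j)\ge\frac{3W}2\sum_j\frac{(a_j-b_j)^2}{a_j+b_j+\xi}\ge\frac12\Big(\sum_j(a_j-b_j)\Big)^2.
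\]
For (c), each logarithm in the definition of $D$ is at most $\ln(k+1)\le W/2$, and $\sum_j(a_j+\xi)\le2$. The sum is therefore at most $3W(W+\|b\|_1)\le6W^2$.
\end{proof}

\subsection{Analysis of One Round}

Fix a round. Let $X,z,w,\Delta,\Phi$ and $s=s(X)$ denote the values at its start, and let $p$ be its prices. For the new point $X'$, put
\[
s'=s(X'),\qquad\Delta'_i=\sum_jD(X^\star_{ij},X'_{ij}),\qquad\Lambda_i=\sum_jD(X'_{ij},X_{ij})\,.
\]
The first lemma compares the $k$ oracle answers with $X^\star$.

\begin{lemma}\label{lem:pass}
If $\Phi\le M$, then
\begin{equation}\label{eq:pass}
\psi(X')-\psi(X^\star)+\sum_i\Big[p_i(s'_i-1)+\gamma(3/2)^{s'_i}+w_i(\Lambda_i+\Delta'_i-\Delta_i)\Big]\le3m\gamma\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. Let $P$ be the function minimized in Line~\ref{line:prox}, let $y=X'_j$, and let $q_{ij}$ be the toll that block $j$ sees on coordinate $i$. The function $P_0(x):=P(x)-\sum_iw_iD(x_i,y_i)$ is convex, because $D(\cdot,a)-D(\cdot,b)$ is affine, and $P_0(y)=P(y)$. For $\theta\in(0,1]$, Lemma~\ref{lem:div}(a) and $\sum_iw_i\le M$ give
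\[
P(y)-\eta\le P\big(y+\theta(X^\star_j-y)\big)\le(1-\theta)P(y)+\theta P_0(X^\star_j)+2WkM\theta^2 .
\]
With $\theta=\delta/(16Wk^2M)$ we get $P(y)-P_0(X^\star_j)\le\eta/\theta+2WkM\theta=m\gamma/k$. Summing over $j$,
\begin{equation}\label{eq:three}
\psi(X')-\psi(X^\star)+\sum_{i,j}(p_i+q_{ij})(X'_{ij}-X^\star_{ij})+\sum_iw_i(\Lambda_i+\Delta'_i-\Delta_i)\le m\gamma\,.
\end{equation}

Now fix $i$. Since $p_i\ge0$ and $\sum_jX^\star_{ij}\le1$, the price terms in \eqref{eq:three} total at least $p_i(s'_i-1)$. The tolls increase from $q_{i1}=\gamma$ to $q_{i,k+1}=\gamma(3/2)^{s'_i}$. As $(3/2)^x\le1+x/2$ on $[0,1]$, we have $q_{ij}X'_{ij}\ge2(q_{i,j+1}-q_{ij})$. Hence
\[
\sum_jq_{ij}X'_{ij}\ge2(q_{i,k+1}-\gamma),\qquad\text{while}\qquad\sum_jq_{ij}X^\star_{ij}\le q_{i,k+1}\,.
\]
The toll terms thus total at least $\gamma(3/2)^{s'_i}-2\gamma$, and \eqref{eq:pass} follows.
\end{proof}

We apply \eqref{eq:pass} twice, first to bound the load and then to bound the potential.

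\begin{lemma}\label{lem:round}
If $s\le W\one$ and $\Phi\le M$, then $s'\le W\one$, and the potential at the end of the round is at most $\Phi+\psi(X^\star)-\psi(X')+3m\gamma$.
\end{lemma}

\begin{proof}
\emph{Load.} Every round starts with $z_i\le4W$, so $p_i\le5Ww_i$. Dropping nonnegative terms from \eqref{eq:pass},
\[
\sum_i\gamma(3/2)^{s'_i}\le R+3m\gamma+\sum_ip_i+\sum_iw_i\Delta_i\le2R+5WM+M\le7WM\,.
\]
By \eqref{eq:W}, $s'_i\le W$ for every $i$.

\emph{Backlog.} The function $\phi(a)=\frac12a_+^2$ is convex and has a $1$-Lipschitz derivative. Let $z'_i=z_i+s'_i-1$ be the new backlog and $a=z_i+s_i-1$ the predicted one, so that $p_i=w_i\phi'(a)$. Then
\[
\phi(z'_i)\le\phi(a)+\phi'(a)(s'_i-s_i)+\tfrac12(s'_i-s_i)^2\qquad\text{and}\qquad\phi(a)\le\phi(z_i)+\phi'(a)(s_i-1)\,.
\]
Adding these and using Lemma~\ref{lem:div}(b) gives $w_i(\phi(z'_i)-\phi(z_i))\le p_i(s'_i-1)+w_i\Lambda_i$. Substituting into \eqref{eq:pass}, we see that the potential just before the resets satisfies the claimed bound.

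\emph{Resets.} A reset changes the $i$th term of the potential from at least $w_i(1+8W^2+\Delta'_i)$ to $2w_i(1+\Delta'_i)$. This is a decrease, because $\Delta'_i\le6W^2$ by Lemma~\ref{lem:div}(c).
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Initially $s=0$, and $\Phi\le m\gamma(1+6W^2)\le Tm\gamma$ by Lemma~\ref{lem:div}(c). By induction, Lemma~\ref{lem:round} applies to every round: after $t\le T$ rounds the loads are at most $W$, and
\[
0\le\Phi\le Tm\gamma+\sum_{r\le t}\big(\psi(X^\star)-\psi(X^{(r)})+3m\gamma\big)\le T(\delta+R)\le M\,.
\]
Taking $t=T$ and using convexity, $\psi(\bar X)\le\frac1T\sum_t\psi(X^{(t)})\le\psi(X^\star)+4m\gamma=\psi(X^\star)+\delta$.

Each $w_i$ starts at $\gamma$ and never exceeds $M\le\gamma2^W$, so coordinate $i$ is reset at most $W$ times. A reset discards a backlog of at most $5W$, and the final backlog is at most $4W$. Therefore
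\[
T\big(s_i(\bar X)-1\big)=\sum_t\big(s_i(X^{(t)})-1\big)\le5W^2+4W\le\eps T\,.
\]
Finally, $w_i\le M$ and $q_i\le\gamma(3/2)^W$ throughout, which bounds the oracle queries.
\end{proof}

If it is not known that $X^\star$ exists, we abandon the run as soon as one of these last two bounds fails. The bounds on the work and on the queries then hold unconditionally.

\section{Composite \texorpdfstring{$\ell_{1,\infty}$}{L1inf}-Regression and Directed Multi-Commodity Flows}\label{sec:app}

\subsection{Algorithm for Composite \texorpdfstring{$\ell_{1,\infty}$}{L1inf}-Regression}

To move the congestion from the constraints into the objective, we add a block that is rewarded for occupying capacity on all coordinates at once.

\begin{theorem}\label{thm:reg}
Consider $k$ blocks with $\cX_j\subseteq[0,U]^m$ and $|\psi|\le R$, where $U,R\ge1$. Let $L=\log(2mkRU/(\eps\delta))$. We can find $\hat X\in\cX$ such that
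\[
\psi(\hat X)+\|\hat X\|_{1,\infty}\le\psi(X^\star)+(1+\eps)\|X^\star\|_{1,\infty}+\delta\quad\text{for every }X^\star\in\cX\,.
\]
This takes $O(L^3\eps^{-1})$ calls to each oracle, $O(L)$ evaluations of $\psi$ to within $\delta/8$, and $mk\eps^{-1}L^{O(1)}$ further operations. In every call $\rho$ is a power of two, and $\rho^{\pm1}$, $1/\eta$ and $|g_i|$ are at most $2^{O(L)}$.
\end{theorem}

\begin{proof}
For each power of two $\rho\in[\delta/2,2kU]$, run Algorithm~\ref{alg:pack} with parameters $\eps/2$ and $\delta/4$ on the following $k+1$ blocks:
\[
\{y\in[0,1]^m:\rho y\in\cX_j\}\text{ with cost }\psi_j(\rho y),\qquad\{\tau\one:0\le\tau\le1\}\text{ with cost }-\rho\tau\,.
\]
Lemma~\ref{lem:search} provides the oracle for the last block. Skip $\rho$ if a block is empty or the run is abandoned. Otherwise the output $(\bar Y,\bar\tau\one)$ yields a candidate $\bar X=\rho\bar Y\in\cX$. Return the candidate with the least estimated objective value.

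Given $X^\star$, let $\lambda=\|X^\star\|_{1,\infty}$ and consider the least $\rho\ge\lambda$ that we try. It satisfies $\rho\le2\lambda+\delta$. The point $(X^\star/\rho,(1-\lambda/\rho)\one)$ has load at most $\one$, so Theorem~\ref{thm:pack} gives
\[
\psi(\bar X)-\rho\bar\tau\le\psi(X^\star)-\rho+\lambda+\delta/4\qquad\text{and}\qquad\|\bar X\|_{1,\infty}+\rho\bar\tau\le(1+\eps/2)\rho\,.
\]
Adding these, $\bar X$ has objective value at most $\psi(X^\star)+(1+\eps)\lambda+3\delta/4$. Selecting by estimated values loses at most $\delta/4$.
\end{proof}

\subsection{Application: Approximate Directed Multi-Commodity Flows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $d_j\ne0$, a flow $f$ that routes a multiple $\beta d_j$ determines $\beta$ as a linear function $\beta(f)$. Let $\cX_j$ be the polytope of vectors $(f_e/u_e)_{e\in E}$ for which $(f,\beta(f))$ is feasible for commodity $j$. Give it the convex cost $\psi_j=\sum_ec_{ej}(f_e)+v_j(\beta(f))$. Points $X\in\cX$ then correspond to feasible pairs $(F,\beta)$, and $\psi(X)+\|X\|_{1,\infty}=\cE(F,\beta)$.

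Apply Theorem~\ref{thm:reg}. Regularity gives $L=\Ot(1)$, so there are $\Ot(k\eps^{-1})$ oracle calls in all. A call for commodity $j$ is an instance of Lemma~\ref{lem:single} with $B=\Ot(1)$, intervals $I_{ej}\cap[0,\rho u_e]$, and edge costs $c_{ej}(f_e)+g_e(f_e/u_e)$. It therefore costs $\Ot(1)$ linear minimum-cost flows, each of which takes $\Oh(m)$ time by Theorem~\ref{thm:mincost}.
\end{proof}

\begin{corollary}\label{cor:classic}
For polynomially bounded data and $\eps\ge1/\poly(m)$, concurrent MCF and maximum weighted MCF can be $(1-\eps)$-approximated deterministically in $\Oh(mk\eps^{-1})$ time.
\end{corollary}

\begin{proof}
It suffices to achieve the ratio $1-2\eps$. We use the fact that an acyclic flow routing $d_j$ puts at most $\|d_j\|_1$ on each edge.

For concurrent MCF, the optimum is $0$ if some $d_j$ cannot be routed at all. Otherwise it is $1/\lambda$, where $\lambda$ is the least congestion needed to route all the $d_j$. Integrality gives $\lambda\ge1/(m\|u\|_\infty)$. Apply Theorem~\ref{thm:main} with zero costs, $I_j=\{1\}$, $I_{ej}=[0,\|d_j\|_1]$ and $\delta=\eps/(m\|u\|_\infty)$. The result has congestion at most $(1+2\eps)\lambda$, and we divide it by its congestion.

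For maximum weighted MCF, let $\cX_j$ consist of the vectors $(f_e/u_e)_e$ with $0\le f\le u$ and $\im(f)=\beta d_j$ for some $\beta\in[0,m\|u\|_\infty]$. No larger $\beta$ is routable. Let $\psi_j=-\omega_j\beta$. If the optimum is positive, then it is at least $1/\max_j\|d_j\|_1$. Apply Theorem~\ref{thm:pack} with $\delta=\eps/\max_j\|d_j\|_1$, using Lemma~\ref{lem:single} for the oracles, and divide the result by $1+\eps$.
\end{proof}

\appendix

\section{Single-Commodity Convex Flows}\label{app:single}

This appendix proves the two subroutines of Section~\ref{sec:prelim}.

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Let $J$ be the interval; we may assume it has positive length. Repeatedly evaluate $\Gamma$ at the two trisection points of the current interval, and discard the outer third beyond the point $b$ with the larger estimate. By convexity, each point $x$ discarded in this step has $\Gamma(x)\ge\Gamma(b)-2\eta$. Stop when the interval is shorter than $\theta|J|$, where $\theta=\eta/(2H)$, and return the point with the least estimate.

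For any $x^\star\in J$, some point of $(1-\theta)x^\star+\theta J$ has been discarded. Its value is at most $\Gamma(x^\star)+\eta$. So some evaluated point has value at most $\Gamma(x^\star)+3\eta$, and the returned point has value at most $\Gamma(x^\star)+5\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
It suffices to achieve error $O(\eta)$. Write $g(f)=\sum_eg_e(f_e)$ and $H=m2^B$, so that $|g|\le H$. In the first two steps we fix a feasible rational $\beta$ with $O(B)$ bits and minimize $g$ over the polytope $Q$ of flows that route $\beta d$ within the intervals $I_e$.

\emph{Discretization.} Let $N=\lceil2H(m+1)/\eta\rceil$ and $\theta=(m+1)/N$. Choose the unit of flow so that $\beta d$ and the endpoints of the $I_e$ are $O(B)$-bit integer multiples of $N$. By total unimodularity, so are the vertices of $Q$. Write any $f^\star\in Q$ as a convex combination of $m+1$ vertices, with coefficients $\lambda_l$. Round each $(1-\theta)\lambda_l$ up to a multiple of $1/N$, and then increase one coefficient until the sum is $1$. This produces an integral flow in $(1-\theta)f^\star+\theta Q$, whose cost is at most $g(f^\star)+2\theta H\le g(f^\star)+\eta$. So the best integral flow $f^\circ\in Q$ is an $\eta$-minimizer.

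\emph{Halving the gap.} Let $f\in Q$ be integral; a maximum flow computation supplies the first such $f$. Let $\bar g_e\ge g_e$ be the piecewise-linear interpolant of $g_e$ at those of the points $f_e,\ f_e\pm1,\ f_e\pm2,\ f_e\pm4,\dots$ that lie in $I_e$, and let it be $+\infty$ outside their span. Minimizing $\bar g=\sum_e\bar g_e$ over $Q$ is a linear minimum-cost flow problem with one edge per linear piece. We compute the slopes to $O(B)$ bits and obtain an integral $\eta$-minimizer $f'$ of $\bar g$.

Let $\mu=(f+f^\circ)/2\in Q$. If $f^\circ_e\ne f_e$, then some breakpoint $b$ lies between $\mu_e$ and $f^\circ_e$. At $\mu_e$, the convex function $\bar g_e$ is at most the chord of $g_e$ from $f_e$ to $b$, which is at most the chord of $g_e$ from $f_e$ to $f^\circ_e$. Thus $\bar g_e(\mu_e)\le\frac12(g_e(f_e)+g_e(f^\circ_e))$, and this also holds if $f^\circ_e=f_e$. Consequently,
\[
g(f')-g(f^\circ)\le\bar g(\mu)+\eta-g(f^\circ)\le\tfrac12\big(g(f)-g(f^\circ)\big)+\eta\,.
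\]
After $O(B)$ repetitions we have a $4\eta$-minimizer of $g$ over $Q$.

\emph{Searching over $\beta$.} Write $d(S)=\sum_{a\in S}d_a$. If $d(V)\ne0$, then only $\beta=0$ can be feasible. Otherwise, by Hoffman's theorem \cite[Chapter~11]{Sch03}, a value $\beta\in I$ is feasible if and only if
\[
\beta\,d(S)\le\sum_{e\text{ leaving }S}\max I_e-\sum_{e\text{ entering }S}\min I_e\qquad\text{for all }S\subseteq V.
\]
The feasible values therefore form an interval $J$ whose endpoints, in the original units, have denominators at most $4^B$. For a given $\beta$, one maximum flow either shows that $\beta\in J$ or yields a violated set $S$. The sign of $d(S)$ then tells us on which side of $\beta$ the interval lies, and $d(S)=0$ shows that it is empty. So $O(B)$ bisection steps, followed by rounding to the nearest fraction with denominator at most $4^B$, find both endpoints exactly. One more test detects whether $J$ is empty.

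On $J$, the function $\Gamma(\beta)=v(\beta)+\inf_{f\in Q}g(f)$ is convex and bounded by $2H$ in absolute value. The first two steps evaluate it to within $O(\eta)$ and supply a flow whose cost is that close to the infimum. Apply Lemma~\ref{lem:search}, whose $O(B)$ query points are rationals with $O(B)$ bits, and return the selected $\beta$ together with its flow.
\end{proof}

\end{document}
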